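\documentclass[12pt]{iopart}
\usepackage[T1]{fontenc}
\usepackage{iopams}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Slow dynamics of a viscous fluid]{Slow dynamics of a viscous fluid: adiabatic elimination without separation of time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We eliminate the momentum from the nonlinear fluctuating Navier--Stokes equations on a lattice of cells, keeping the full viscous operator. Although the momentum relaxation times are unbounded in a large system, we prove that in three or more dimensions the phase space distribution factorizes at large viscosity, with an error that is uniform in volume and time. The density obeys a Fokker--Planck equation with a long-ranged Stokes mobility. Kawasaki's equation is recovered for local friction, but it is not the limit for a viscous fluid.
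\end{abstract}

\section{Introduction}

Structural relaxation in a supercooled liquid is far slower than the local relaxation of momentum, and much of the theory of these liquids rests on closed equations for the density. Kawasaki \cite{kawasaki} obtained such an equation from fluctuating nonlinear hydrodynamics \cite{das}, and an equation of the same form holds for Brownian particles \cite{dean,nakamura}. P\'erez-Madrid, Reguera and Rub\'{\i} \cite{prr} derived it within mesoscopic non-equilibrium thermodynamics. They start from a Fokker--Planck equation for the mass and momentum of small cells, replace the viscous operator by a single rate $1/\tau$, and assume that the momenta follow a local Maxwellian.

A viscous fluid has no such single rate. In cell units, the slowest momentum mode of a sample of side $L$ and viscosity $\eta$ decays in a time of order $L^{2}/\eta$, while the density evolves on a time of order $\eta$. For $L\gg\eta$, some of the variables to be eliminated are therefore slower than those retained. Formal eliminations of the fluid velocity lead to Oseen mobilities, both for binary mixtures \cite{ohta} and for colloids \cite{donev1,donev2}, but they presuppose the separation of time scales.

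Rigorous eliminations are available for state-dependent friction \cite{hottovy}, for damped wave equations \cite{cerrai}, and for dynamic density functional theory \cite{goddard}. Recent work gives rates for position-dependent masses and frictions \cite{blassel}, and bounds on the joint distribution that are uniform in time \cite{xie}. These results concern a fixed finite system or a friction bounded away from zero. The large viscosity limit of the compressible Navier--Stokes equations has been established without noise, near a constant state \cite{danchin}. We know of no result that controls the elimination for the fluctuating viscous fluid uniformly in its size.

Here we prove such a result. The convective and pressure nonlinearities are kept, and the viscosities may depend on the density. The lower bound on the friction is replaced by a Hardy inequality, which viscosity satisfies in dimension $d\ge3$. The cell size stays fixed, since even the free Dean--Kawasaki equation has only atomic solutions in the continuum \cite{klr}.

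Section 2 sets up the kinetic equations and states the result. In Section 3 we construct local approximate solutions of the slow equation. In Section 4 we use them to eliminate the momentum, and we compare the outcome with Kawasaki's equation. Section 5 contains our conclusions.

\section{Kinetic equations}

We take $k_{B}T$ and the cell volume equal to one. Cells are labelled by $x\in\mathbb{Z}^{d}$, and a face $e$ separates two neighbouring cells $e^{-}$ and $e^{+}$. We write $|x|=\max_i|x_i|$, $|e|=\min(|e^{-}|,|e^{+}|)$ and $\Lambda_{j}=\{|x|\le j\}$. Thus $|e|\le j$ means that $e$ touches $\Lambda_j$.

The densities lie in an interval $(\rho_{-},\rho_{+})$ with $0<\rho_{-}<\rho_+<\infty$. Their free energy, after the momenta have been integrated out, is
\begin{equation}
H=\sum_{x}\left\{-\kappa\ln[(\rho_{x}-\rho_{-})(\rho_{+}-\rho_{x})]+\Phi_{x}(\rho)\right\},\qquad\kappa>3 .
\end{equation}
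The $\Phi_{x}$ are the translates of a smooth local function. Throughout, \emph{local} means depending on finitely many cells, and \emph{smooth} includes the ends of the interval.

Let $\mu$ be a Gibbs state of $H$, and let $\Ex_{j}$ denote its conditional expectation given the densities in $\Lambda_{j}$, with $\Ex_{-1}=\Ex$. With $\partial_x=\partial/\partial\rho_x$, we assume the Poincar\'e inequality
\begin{equation}\label{P}
\Ex_{j}|h-\Ex_{j}h|^{2}\le C\sum_{|x|>j}\Ex_{j}|\partial_{x}h|^{2},\qquad j\ge-1,
\end{equation}
for smooth local $h$. This static assumption holds if $\Phi_{x}$ is an arbitrary function of $\rho_{x}$ alone, whatever its barriers, because $\mu$ is then a product. It also holds when such cells are weakly coupled \cite{ledoux}, and when $H$ is uniformly convex \cite{bl}.

As in the staggered scheme of \cite{harlow}, each face carries a mass $m_{e}=(\rho_{e^{-}}+\rho_{e^{+}})/2$, a velocity $u_{e}$ and a momentum $g_{e}=m_{e}u_{e}$. The mass flux is $\theta_{e}u_{e}$. The standard choice is $\theta_{e}=m_{e}$, but any smooth positive function of the two adjacent densities is allowed.

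The dissipation matrix is $\eta\Gamma$, with $\Gamma=N^{T}N$. For each cell, $(Nu)_{x}$ is a finite list of linear combinations of nearby velocities, whose coefficients are translates of smooth local functions of $\rho$. We assume the Hardy inequality
\begin{equation}\label{H}
\sum_{e}\frac{u_{e}^{2}}{(1+|e|)^{2}}\le C|Nu|^{2}
\end{equation}
for all $\rho$ and all finitely supported $u$. The viscous operator of \cite{prr}, with bulk viscosity $\xi$ proportional to $\eta$, corresponds to
\begin{equation}\label{visc}
|Nu|^{2}=|\nabla u|^{2}+\zeta|\nabla\cdot u|^{2},\qquad\zeta=1/3+\xi/\eta .
\end{equation}
For $d\ge3$ it satisfies (\ref{H}) by the usual Hardy inequality on $\mathbb{Z}^d$. So does the strain-rate form with positive, density-dependent shear and bulk viscosities, since it dominates a multiple of $|\nabla u|^{2}$ after summation by parts. Local friction, $|Nu|^{2}=\sum_e\theta_{e}u_{e}^{2}$ with $\eta=1/\tau$, satisfies (\ref{H}) in every dimension.

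The fluid occupies $\Lambda_{L}$. Its velocity vanishes outside the set $E_{L}$ of faces interior to this box, and the exterior densities are frozen at values drawn from $\mu$. In equilibrium the variables $p_{e}=g_{e}/\sqrt{m_{e}}$, $e\in E_L$, are independent standard Gaussians. Norms, scalar products and adjoints refer to this distribution $\widehat P_{\rm eq}$, and for fields they include the sum over cells or faces. We define
\begin{equation}
D_{e}=\partial_{e^{+}}-\partial_{e^{-}},\qquad B_{e}=\theta_{e}D_{e},\qquad\delta_{e}=\partial/\partial g_{e},
\end{equation}
where $D_e$ acts at fixed $p$. Then $D_{e}m_{e}=0$, $D_{e}^{*}=-D_{e}+D_{e}H$ and $\delta_{e}^{*}=u_{e}-\delta_{e}$.

When time is measured in units of $\eta$, the generator is $\cL=\eta A+\eta^{2}S$, with
\begin{equation}\label{gen}
\fl A=\sum_{e}(\delta_{e}^{*}B_{e}-B_{e}^{*}\delta_{e})+\frac12\sum_{e,e'}\delta_{e}^{*}F_{ee'}\delta_{e'},\qquad
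S=-\sum_{e,e'}\delta_{e}^{*}\Gamma_{ee'}\delta_{e'} .
\end{equation}
The sums run over $E_{L}$. Here $F_{ee'}=-F_{e'e}$ is the mass flux from the staggered cell around $e$ into that around a neighbouring parallel face $e'$, obtained by averaging the two adjacent values of $\theta u$. The operator $A$ is antisymmetric and of first order. For $\theta=m$, away from the walls and in the original time, (\ref{gen}) generates
\begin{eqnarray}
\fl d\rho_{x}=-(\nabla\cdot g)_{x}\,dt,\nonumber\\
\fl dg_{e}=\Big[\frac12\sum_{e'}F_{e'e}(u_{e'}+u_{e})-m_{e}D_{e}H-\eta(\Gamma u)_{e}\Big]dt+\sqrt{2\eta}\,(N^{T}dw)_{e},
\end{eqnarray}
with $w$ a family of independent Brownian motions. With the choice (\ref{visc}), these are the fluctuating Navier--Stokes equations in cell form. The pressure force $-B_e^*1$ conserves momentum exactly when $\theta$ is constant, and otherwise up to discretization error. The proof does not use this conservation law.

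We now introduce the slow equation. Let $\Gamma_{L}$ be the restriction of $\Gamma$ to $E_{L}$. For a random field $b$ on the faces, put
\begin{equation}\label{dual}
\|b\|_{-,L}^{2}=\Ex\,[\bar b\cdot\Gamma_{L}^{-1}b]=\sup_{Y}\left\{2\,{\rm Re}\langle b,Y\rangle-\|NY\|^{2}\right\},
\end{equation}
where $Y$ is supported in $E_{L}$. This quantity increases with $L$ to a limit $\|b\|_{-}^{2}$. From (\ref{H}) and the boundedness of $N$ we have
\begin{equation}\label{norms}
\fl \|b\|\le C\|b\|_{-},\qquad\|N^{T}\sigma\|_{-}\le\|\sigma\|,\qquad\|b\|_{-}\le Cn\|b\|\quad\mbox{if $b_e=0$ for $|e|>n$.}
\end{equation}

The quadratic forms
\begin{equation}
\cE_{L}(\phi)=\|B\phi\|_{-,L}^{2},\qquad\cE(\phi)=\cE_\infty(\phi)=\|B\phi\|_{-}^{2}
\end{equation}
are taken on all $\phi\in L^{2}(\mu)$ for which they are finite, with derivatives in the weak sense. They are closed, and by (\ref{norms}) they are finite on smooth local functions. We call the associated self-adjoint operators $K_{L}$ and $K=K_\infty$. The evolution $e^{-tK_{L}}$ corresponds to the Fokker--Planck equation
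\begin{equation}\label{slow}
\fl \frac{\partial P}{\partial t}=\sum_{e,e'}D_{e}\left[M_{ee'}(D_{e'}P+P\,D_{e'}H)\right],\qquad M_{ee'}=\theta_{e}(\Gamma_{L}^{-1})_{ee'}\theta_{e'} .
\end{equation}

Our main result is the following.

\medskip
\noindent\emph{Assume (\ref{P}) and (\ref{H}). There is an exponent $\alpha>0$, depending only on the model, with the following property. For every smooth local $f(\rho)$ there is a constant $C_{f}$ such that, for all $\eta\ge1$, $L\ge1$ and $t\ge0$,}
\begin{equation}\label{main}
\fl \|e^{t\cL}f-e^{-tK}f\|\le C_{f}\min\left\{e^{t}\epsilon^{\alpha},\ [\ln(2/\epsilon)]^{-\alpha}\right\},\qquad\epsilon=\frac{1}{\min(\eta,L)} .
\end{equation}
\emph{The same bound holds with $\cL^{*}$ in place of $\cL$, and with $-K_{L}$ in place of $\cL$ and $\epsilon=1/L$. Moreover, the smooth local functions are a core of $\cE$.}
\medskip

No relation between $\eta$ and $L$ is required. If the initial distribution is $f\widehat P_{\rm eq}$, the distribution at time $t$ is $(e^{t\cL^{*}}f)\widehat P_{\rm eq}$. Hence (\ref{main}) bounds its total variation distance from the product of the local Maxwellian and $(e^{-tK}f)\mu$. This is the factorization assumed in \cite{prr}. The core property says that the slow dynamics needs no boundary condition at infinity.

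Below, $C$ depends only on the model and $C_f$ also on $f$. Before starting, we settle the domains of the operators.

Let $\cW$ be the class of local functions in $L^{2}(\mu)$ whose weak first derivatives are in $L^{2}(\mu)$. Given all the other densities, $\rho_{x}$ has a probability density comparable to $[(\rho_{x}-\rho_{-})(\rho_{+}-\rho_{x})]^{\kappa}$. The one-dimensional Hardy inequality then gives $\|h\,\partial_{x}H\|\le C(\|h\|+\|\partial_{x}h\|)$ for $h\in\cW$. It also shows that each $h\in\cW$ is a limit, in Sobolev norm, of smooth functions of compact support. Therefore integration by parts and (\ref{P}) extend to $\cW$. Since $\kappa>3$, we have $\partial_{x}H\in\cW$, and $\partial_x\partial_yH$ has bounded conditional second moment.

The operator $\cL$ is defined, at fixed exterior densities and total mass, as its closure from smooth functions of compact support. That it generates a contraction semigroup follows from the usual argument \cite{helffer}. The brackets of the $\delta_{e}$ with $A$ span the directions of constant mass, so any $L^{2}$ solution of $v=\cL^{*}v$ is smooth by H\"ormander's theorem. The energy $\mathcal{H}=H+|p|^{2}/2$ in the box has compact sublevel sets and satisfies $|A\mathcal{H}|+|N\delta\mathcal{H}|\le C_{L}|p|$. Testing the equation with $\chi(\mathcal{H}/k)^{2}v$, for a cutoff $\chi$, and letting $k\to\infty$ gives $v=0$. On the domain of $\cL$ we have
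\begin{equation}\label{diss}
-{\rm Re}\langle v,\cL v\rangle=\eta^{2}\|N\delta v\|^{2}.
\end{equation}
By approximation, this domain contains $\psi+g\cdot Z$ whenever $\psi,Z_{e}\in\cW$. Finally, $\cL^*$ is obtained from $\cL$ by reversing the momenta, so it needs no separate treatment.

\section{Local solutions of the slow equation}

In Laplace variables the slow equation is the pair
\[
z\phi+B^{*}Y=f,\qquad \Gamma Y=B\phi ,
\]
where $B^*Y=\sum_eB_e^*Y_e$. The second equation is a Stokes problem, so $Y$ has a long range. Our aim is to replace $(\phi,Y)$ by a strictly local pair that almost solves both equations in every large box.

For this we use averages of conditional expectations as cutoffs, a device of Janvresse \etal\ \cite{jlqy}. Giunti, Gu and Mourrat \cite{ggm} combined it with Widman's hole-filling argument \cite{widman} for particle systems with local mobility. The additional step here is to localize $\phi$ and $Y$ together, in the norm (\ref{dual}).

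Fix a range $r$ such that $D_{e}H$, $\theta_{e}$, $F_{ee'}$ and $(Nu)_{x}$ involve only cells and faces within distance $r$ of their labels. We first commute $D_{e}$ with $\Ex_{j}$. Suppose that $\psi\in L^{2}(\mu)$ and $D_{e}\psi\in L^{2}(\mu)$ for $|e|\le j$, and define
\[
\gamma_{j,e}(\psi)=\Ex_{j}[(\psi-\Ex_{j}\psi)D_{e}H].
\]
For a test function $h$ of the densities in $\Lambda_{j}$,
\[
\langle h,\Ex_{j}D_{e}\psi\rangle=\langle-D_{e}h+hD_{e}H,\psi\rangle=\langle D_{e}^{*}h,\Ex_{j}\psi\rangle+\langle h,\gamma_{j,e}\rangle .
\]
The logarithmic derivatives of the marginal of $\mu$ on $\Lambda_j$ are $-\Ex_j\partial_xH$, and $\Ex_j\partial_xH=0$ for $|x|>j$. The last identity therefore says that
\begin{equation}\label{comm}
D_{e}\Ex_{j}\psi=\one_{|e|\le j}\left[\Ex_{j}D_{e}\psi-\gamma_{j,e}(\psi)\right].
\end{equation}
This includes the faces on the boundary of $\Lambda_{j}$. In particular $\Ex_{j}\psi\in\cW$, because on functions of $\Lambda_j$ each $\partial_x$ is a signed sum of the $D_e$ along a path leaving $\Lambda_j$.

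The term $\gamma_{j,e}$ vanishes for $|e|\le j-r$. By (\ref{P}), the conditional variance of $\sum_e a_{e}D_{e}H$ is at most $C\sum_e|a_{e}|^{2}$. For $|e|\le j$, the function $D_{e}H$ depends only on $\Lambda_{j+r}$. Choosing $a_{e}=\bar\gamma_{j,e}$ and applying the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{bessel}
\sum_{|e|\le j}\|\gamma_{j,e}(\psi)\|^{2}\le C\|(\Ex_{j+r}-\Ex_{j})\psi\|^{2}.
\end{equation}

For an integer $k\ge4r$, let an overline denote the average over $j=2k,\dots,3k-1$. We introduce cutoffs for functions, cell fields and face fields,
\begin{equation}
\fl \Pi\psi=\overline{\Ex_{j}\psi},\qquad(\widehat\Pi\sigma)_{x}=\overline{\one_{|x|\le j}\Ex_{j}\sigma_{x}},\qquad(Qb)_{e}=\overline{\one_{|e|\le j}\,\theta_{e}\Ex_{j}(b_{e}/\theta_{e})} .
\end{equation}
The first two are averages of orthogonal projections, and $Q$ is bounded uniformly in $k$. We call the region $k<|\cdot|\le5k$ the shell. Equation (\ref{comm}) gives
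\begin{equation}\label{R}
B\Pi\psi=QB\psi-\cR\psi,\qquad\|\cR\psi\|\le\frac{C}{k}\|(\Ex_{5k}-\Ex_{k})\psi\| ,
\end{equation}
where $(\cR\psi)_{e}=\overline{\one_{|e|\le j}\theta_{e}\gamma_{j,e}(\psi)}$ is supported in the shell. Indeed, each face receives a contribution from at most $r$ values of $j$, so the bound follows from (\ref{bessel}) and the orthogonality of martingale increments.

In the same way, the operator
\begin{equation}\label{C}
\cC=QN^{T}-N^{T}\widehat\Pi\qquad\mbox{satisfies}\qquad\|\cC\|\le C/k
\end{equation}
and connects only cells and faces of the shell. To see this, consider its $j$th term at a face $e$. If $|e|>j+r$, both parts vanish. If $|e|\le j-2r$, they cancel, since all the coefficients commute with $\Ex_{j}$. Only a bounded number of values of $j$ remain.

Now let $f$ depend on $\Lambda_{k_{0}}$, with $k_{0}\ge4r$. Let ${\rm Re}\,z\ge1$ and $n\ge k_{0}$. We solve the slow equation in the box of radius $\ell=5n$, setting
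\[
\phi=(z+K_{\ell})^{-1}f,\qquad Y=\Gamma_{\ell}^{-1}B\phi,\qquad\sigma=NY ,
\]
with $Y$ extended by zero. Then $B\phi=N^{T}\sigma$ on $E_{\ell}$, and
\begin{equation}\label{weak}
z\langle\psi,\phi\rangle+\langle B\psi,Y\rangle=\langle\psi,f\rangle
\end{equation}
for all $\psi$ in the domain of $\cE_{\ell}$. Taking $\psi=\phi$ gives $\|\phi\|^{2}+\|\sigma\|^{2}\le\|f\|^{2}$.

We measure the part of the solution beyond distance $k$ by
\begin{equation}
\omega(k)=\|\phi-\Ex_{k}\phi\|^{2}+\sum_{|x|>k}\|\sigma_{x}\|^{2}+\sum_{|e|>k}\frac{\|Y_{e}\|^{2}}{|e|^{2}} .
\end{equation}
This function is nonincreasing, and $\omega(k)\le C\|f\|^{2}$ by (\ref{H}). The contribution of the shell is $s(k)=\omega(k)-\omega(5k)$. In particular, the norm of $Y$ on the shell is at most $5k\,s(k)^{1/2}$.

For $k_{0}\le k\le n$, equations (\ref{R}) and (\ref{C}) give
\begin{equation}\label{beta}
\fl B\Pi\phi=N^{T}\widehat\Pi\sigma+\beta,\qquad\beta=\cC\sigma-\cR\phi,\qquad\|\beta\|\le Ck^{-1}s(k)^{1/2},
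\end{equation}
with $\beta$ supported in the shell. We insert $\psi=\phi-\Pi\phi$ in (\ref{weak}). The right-hand side vanishes because $\Pi f=f$, and we find
\[
({\rm Re}\,z)\langle\phi,(1-\Pi)\phi\rangle+\langle\sigma,(1-\widehat\Pi)\sigma\rangle={\rm Re}\langle\beta,Y\rangle\le Cs(k).
\]
Since $\Pi$ and $\widehat\Pi$ are averages of projections, it follows that
\begin{equation}\label{cacc}
\|\phi-\Ex_{3k}\phi\|^{2}+\sum_{|x|\ge3k}\|\sigma_{x}\|^{2}\le Cs(k).
\end{equation}

To control the last term of $\omega$, we apply (\ref{H}) to $\chi Y$, where $\chi$ rises linearly from $0$ at $|e|=3k+r$ to $1$ at $|e|=4k+r$. The commutator of $N$ with $\chi$ is of order $1/k$ and is confined to the shell. Hence
\[
\sum_{|e|>5k}\frac{\|Y_{e}\|^{2}}{|e|^{2}}\le C\sum_{|x|\ge3k}\|\sigma_{x}\|^{2}+Cs(k).
\]
Together with (\ref{cacc}), this yields $\omega(5k)\le C_{0}[\omega(k)-\omega(5k)]$, that is,
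\[
\omega(5k)\le\frac{C_{0}}{1+C_{0}}\,\omega(k).
\]
The constant $C_{0}$ does not depend on $f$, $z$, $k$ or $n$. Iterating from $k_0$, we obtain an exponent $\alpha_{1}\in(0,1/2]$ such that
\begin{equation}\label{decay}
s(n)\le\omega(n)\le C_{f}\,n^{-2\alpha_{1}} .
\end{equation}

We also need a crude bound on the derivatives of $Y$. Fix the total mass in $\Lambda_{\ell}$ and the exterior densities. The remaining variables range over a bounded convex set $\Omega$, with gradient $\partial$. On this set $K_{\ell}=\partial^{*}\mathsf{M}\partial$, where $\mathsf{M}=\nabla^{T}M\nabla$ acts on fields of zero sum. By (\ref{H}) and the Poincar\'e inequality on the lattice box, $\mathsf{M}$, $\mathsf{M}^{-1}$, $\Gamma_\ell^{-1}$ and their first derivatives are bounded by fixed powers of $\ell$. Moreover $\partial^{2}H\ge-C$, because the logarithmic terms are convex.

Let $\Omega'$ be a smooth convex domain with closure in $\Omega$. For a real vector field $V$ tangent to its boundary, two integrations by parts give
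\begin{equation}\label{bochner}
\int_{\Omega'}(\partial^{*}V)^{2}e^{-H}\ge\int_{\Omega'}\left\{{\rm tr}[(\partial V)^{2}]+V\cdot\partial^{2}H\,V\right\}e^{-H}.
\end{equation}
The omitted boundary term is the second fundamental form evaluated on $V$, which is nonnegative (compare \cite[chapter 3]{grisvard}).

Take $V=\mathsf{M}\partial\psi$, where $\psi$ solves the Neumann problem $\psi+\partial^{*}\mathsf{M}\partial\psi=h$ in $\Omega'$, with $h$ smooth and real. The matrix $\partial V$ is the sum of $\mathsf{M}\partial^{2}\psi$ and a term linear in $\partial\psi$, and
\[
{\rm tr}[(\mathsf{M}\partial^{2}\psi)^{2}]\ge\|\mathsf{M}^{-1}\|^{-2}|\partial^{2}\psi|^{2}.
\]
The energy estimate controls $\partial\psi$ and $\partial^*V$. Young's inequality in (\ref{bochner}) then bounds $\|\partial^{2}\psi\|$ by a fixed power of $\ell$ times $\|h\|$, uniformly in $\Omega'$.

As $\Omega'$ increases to $\Omega$, the solutions converge weakly to $(1+K_{\ell})^{-1}h$, so the bound passes to the limit. By density it holds for all $h\in L^{2}$. We apply it to the real and imaginary parts of $h=\phi+K_{\ell}\phi$, for which $\|h\|\le2\|f\|$, and average over the frozen variables. For some fixed $q\ge1$ this gives
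\begin{equation}\label{reg}
\|Y\|^{2}+\sum_{e,e'\in E_{\ell}}\|D_{e'}Y_{e}\|^{2}\le Cn^{2q}\|f\|^{2}.
\end{equation}

We can now define the local pair. With the cutoffs at scale $k=n$, put
\[
\tilde\phi=\Pi\phi,\qquad\tilde Y=Q^{*}Y,\qquad\mbox{so that}\qquad\tilde Y_{e}=\overline{\one_{|e|\le j}\,\theta_{e}^{-1}\Ex_{j}(\theta_{e}Y_{e})} .
\]
Both depend only on $\Lambda_{3n}$, and $\tilde Y_{e}=0$ for $|e|\ge3n$. Applying (\ref{comm}) and (\ref{bessel}) to $\theta_{e}Y_{e}$ and using (\ref{reg}), we see that $\tilde Y_{e}\in\cW$ and
\begin{equation}\label{reg2}
\|\tilde Y\|^{2}+\sum_{e,e'}\|D_{e'}\tilde Y_{e}\|^{2}\le C_{f}\,n^{2q},
\end{equation}
where the sum now runs over all faces.

It remains to estimate the errors in the two equations. For smooth local $\psi$, equations (\ref{R}) and (\ref{weak}) give
\[
\langle B\psi,\tilde Y\rangle=\langle B\Pi\psi+\cR\psi,Y\rangle=\langle\psi,f-z\tilde\phi\rangle+\langle\cR\psi,Y\rangle .
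\]
The last term is at most $C\|\psi\|s(n)^{1/2}$. Next, the adjoint of (\ref{C}) gives $N\tilde Y=\widehat\Pi\sigma+\cC^{*}Y$. By (\ref{beta}),
\[
B\tilde\phi-\Gamma\tilde Y=\beta-N^{T}\cC^{*}Y ,
\]
and by (\ref{norms}) both terms have $\|\cdot\|_{-}$ norm at most $Cs(n)^{1/2}$. With (\ref{decay}) we arrive at
\begin{equation}\label{pair}
\|f-z\tilde\phi-B^{*}\tilde Y\|+\|B\tilde\phi-\Gamma\tilde Y\|_{-}\le C_{f}\,n^{-\alpha_{1}},
\end{equation}
uniformly for ${\rm Re}\,z\ge1$. Neither the pair nor its bounds (\ref{reg2}) and (\ref{pair}) involve $L$ or $\eta$.

\section{Adiabatic elimination}

We show that $\tilde\phi$ approximates the resolvents of both the slow and the inertial dynamics. Denote the two errors in (\ref{pair}) by
\[
a=f-z\tilde\phi-B^{*}\tilde Y,\qquad b=B\tilde\phi-\Gamma\tilde Y .
\]

For the slow dynamics, let $5n\le L\le\infty$ and $v=(z+K_{L})^{-1}f-\tilde\phi$. Since $\tilde Y$ is supported in $E_{L}$, we have $\langle Bv,\Gamma\tilde Y\rangle_{-,L}=\langle v,B^{*}\tilde Y\rangle$. Hence
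\[
z\|v\|^{2}+\cE_{L}(v)=\langle v,a\rangle-\langle Bv,b\rangle_{-,L},
\]
and therefore
\begin{equation}\label{slowres}
\|v\|+\cE_{L}(v)^{1/2}\le C_{f}\,n^{-\alpha_{1}} .
\end{equation}
The functions $(1+K)^{-1}f$, with $f$ smooth and local, are dense in the domain of $\cE$. By (\ref{slowres}) each is a limit in form norm of elements of $\cW$, and hence of smooth local functions. This proves the core property.

For the inertial dynamics, let $L\ge5n$. We add the usual first order corrector \cite{pavliotis} and set $h=\tilde\phi+\eta^{-1}g\cdot\tilde Y$. From (\ref{gen}),
\[
\fl S\tilde\phi=0,\qquad A\tilde\phi=u\cdot B\tilde\phi,\qquad S(g\cdot\tilde Y)=-u\cdot\Gamma\tilde Y,\qquad A(g\cdot\tilde Y)=-B^{*}\tilde Y+W ,
\]
where
\begin{equation}
\fl W=\sum_{e,e'}(p_{e}p_{e'}-\one_{e=e'})\,m_{e}^{-1/2}B_{e}\left(m_{e'}^{1/2}\tilde Y_{e'}\right)+\frac12\sum_{e,e'}\delta_{e}^{*}(F_{ee'}\tilde Y_{e'}) .
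\end{equation}
The convective nonlinearity enters only through $W$. This is a quadratic polynomial of zero Gaussian mean in the variables $p_{e}$ with $|e|\le4n$, and $\|W\|\le C_{f}n^{q}$ by (\ref{reg2}).

The difference $v=(z-\cL)^{-1}f-h$ satisfies
\begin{equation}\label{err}
(z-\cL)v=a+\eta\,u\cdot b+W-z\eta^{-1}g\cdot\tilde Y .
\end{equation}
We pair this equation with $v$ and estimate the two middle terms by the dissipation, as in \cite{kv}. Gaussian integration by parts gives
\[
|\langle v,u\cdot b\rangle|=|\langle\delta v,b\rangle|\le\|N\delta v\|\,\|b\|_{-} .
\]
The Gaussian Poincar\'e inequality in the momenta on which $W$ depends, followed by (\ref{H}), gives
\[
|\langle v,W\rangle|\le C\|W\|\Big(\sum_{|e|\le4n}\|\delta_{e}v\|^{2}\Big)^{1/2}\le Cn\|W\|\,\|N\delta v\| .
\]
This is where a lower bound on the friction would normally be used. Because $W$ is local, the price is a factor $n$ rather than $L$.

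From (\ref{diss}) and (\ref{err}) we conclude that
\[
\|v\|\le C\left(\|a\|+\|b\|_{-}+\frac{n\|W\|+|z|\,\|\tilde Y\|}{\eta}\right).
\]
Since $\|h-\tilde\phi\|\le C_{f}n^{q}/\eta$, combining this with (\ref{slowres}) for $L=\infty$ yields
\begin{equation}\label{res}
\|(z-\cL)^{-1}f-(z+K)^{-1}f\|\le C_{f}\left(n^{-\alpha_{1}}+|z|\,n^{q+1}/\eta\right)
\end{equation}
for ${\rm Re}\,z\ge1$ and $k_{0}\le n\le L/5$.

We now return to the time domain. The function $v(t)=e^{t\cL}f-f$ satisfies $\dot v=\cL v+\eta\,u\cdot Bf$. By (\ref{diss}),
\[
\frac12\frac{d}{dt}\|v\|^{2}\le-\eta^{2}\|N\delta v\|^{2}+\eta\|N\delta v\|\,\cE(f)^{1/2}\le\frac14\cE(f).
\]
The spectral theorem gives $\|e^{-tK}f-f\|^{2}\le t\,\cE(f)$. As both semigroups are contractions, the difference $\Delta(t)=e^{t\cL}f-e^{-tK}f$ obeys
\[
\|\Delta(t+s)-\Delta(t)\|\le2[s\,\cE(f)]^{1/2}.
\]

Let $\varrho$ be a smooth probability density of compact support in $(0,1)$, and put $\tilde\varrho(z)=\int e^{zs}\varrho(s)\,ds$. For $0<t_{1}\le1$, Laplace inversion gives
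\[
\int\Delta(t+t_{1}s)\varrho(s)\,ds=\frac{1}{2\pi i}\int_{{\rm Re}\,z=1}e^{zt}\,\tilde\varrho(t_{1}z)\,\widehat\Delta(z)\,dz .
\]
Here $\widehat\Delta(z)$ is the difference estimated in (\ref{res}), and $|\tilde\varrho(t_{1}z)|\le C(1+t_{1}|z|)^{-3}$. Thus
\[
\|\Delta(t)\|\le C_{f}\,e^{t}\left(t_{1}^{1/2}+t_{1}^{-1}n^{-\alpha_{1}}+t_{1}^{-2}n^{q+1}/\eta\right).
\]
We choose $n=\lfloor\epsilon^{-1/(2q+2)}\rfloor$ and $t_{1}=n^{-\alpha_{1}/2}$. For small $\epsilon$ we have $k_{0}\le n\le L/5$, and we obtain
\begin{equation}\label{finite}
\|\Delta(t)\|\le C_{f}\,e^{t}\epsilon^{\alpha_{2}},\qquad\alpha_{2}=\frac{\alpha_{1}}{8(q+1)} .
\end{equation}
For the remaining values of $\epsilon$, this follows from $\|\Delta\|\le2\|f\|$.

To reach long times we show that the slow dynamics relaxes. For $\psi$ in the domain of $\cE$, let $\nu(k)={\rm Var}(\Ex_{k}\psi)$. We use $\Ex_{k}\Pi=\Ex_{k}$, then (\ref{P}) with $j=-1$, and then the lattice Poincar\'e inequality for the field $x\mapsto\partial_{x}\Pi\psi$, which vanishes outside $\Lambda_{3k}$. This gives
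\[
\nu(k)\le{\rm Var}(\Pi\psi)\le C\sum_{x}\|\partial_{x}\Pi\psi\|^{2}\le Ck^{2}\|B\Pi\psi\|^{2}.
\]
By (\ref{R}) and (\ref{norms}), the right-hand side is at most $Ck^{2}\cE(\psi)+C[\nu(5k)-\nu(k)]$. Hence $\nu(k)\le\vartheta\,\nu(5k)+Ck^{2}\cE(\psi)$ for a fixed $\vartheta<1$. After $i$ iterations,
\[
\nu(k_{0})\le\vartheta^{i}\|\psi\|^{2}+C_{f}\,25^{i}\,\cE(\psi).
\]

We may assume $\Ex f=0$, since both evolutions preserve constants. Take $\psi=e^{-2tK}f$, for which $\cE(\psi)\le\|f\|^{2}/t$, and choose $25^{i}$ of order $\sqrt t$. For $t\ge1$ and some $\alpha_{3}>0$ we find
\begin{equation}\label{relax}
\|e^{-tK}f\|^{2}=\langle f,\Ex_{k_{0}}\psi\rangle\le\|f\|\,\nu(k_{0})^{1/2}\le C_{f}\,t^{-2\alpha_{3}} .
\end{equation}
Now put $t_{0}=(\alpha_{2}/2)\ln(1/\epsilon)$. For $t\le t_{0}$, the bound (\ref{finite}) is at most $C_{f}\epsilon^{\alpha_{2}/2}$. For $t\ge t_{0}$, contractivity gives
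\[
\|\Delta(t)\|\le\|e^{t_{0}\cL}f\|+\|e^{-t_{0}K}f\|\le\|\Delta(t_{0})\|+2\|e^{-t_{0}K}f\| ,
\]
which is controlled by (\ref{finite}) and (\ref{relax}). This proves (\ref{main}) with $\alpha=\min(\alpha_{2},\alpha_{3})$. The argument for $K_{L}$ is the same, with (\ref{slowres}) in place of (\ref{res}), and the main result is established.

We finally compare the limit with earlier equations. In a box, (\ref{slow}) corresponds to the It\^o--Langevin equation $d\rho=-\nabla\cdot dJ$, with
\begin{equation}
dJ_{e}=\sum_{e'}\left(-M_{ee'}D_{e'}H+D_{e'}M_{ee'}\right)dt+\sqrt2\,(M^{1/2}dw)_{e} .
\end{equation}
For local friction, $M$ is diagonal with entries $\theta_{e}$, and (\ref{slow}) is the cell form of the equation of \cite{kawasaki,prr}. That equation is thus justified, uniformly in volume and time, when the fluid loses momentum to a background.

For the viscous operator (\ref{visc}) and $\theta=m$, equation (\ref{slow}) reads, in continuum notation and in the original units,
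\begin{equation}\label{cont}
\fl \frac{\partial P}{\partial t}=-\int\!\!\int\frac{\delta}{\delta\rho(\bi{r})}\nabla\cdot\rho(\bi{r})\,G(\bi{r}-\bi{r}')\cdot\rho(\bi{r}')\nabla'\left[k_{B}T\frac{\delta}{\delta\rho(\bi{r}')}+\frac{\delta H}{\delta\rho(\bi{r}')}\right]P\,d\bi{r}\,d\bi{r}' .
\end{equation}
Here $G$ is the compressible Stokes propagator, whose long-wavelength form is
\[
G(\bi{k})=\frac{1-\hat{\bi{k}}\hat{\bi{k}}}{\eta k^{2}}+\frac{\hat{\bi{k}}\hat{\bi{k}}}{(4\eta/3+\xi)k^{2}} .
\]
It has the structure found formally for colloids in an incompressible solvent \cite{donev2}, with an additional longitudinal part.

No choice of $\tau$ reduces this dynamics to Kawasaki's. Consider $f=\sum_{x}c_{x}\rho_{x}$, where $c_{x}=\chi(x/\lambda)$ is a smooth, compactly supported profile of large width $\lambda$. The initial decay rate of $\langle f,e^{-tK}f\rangle$ is $\cE(f)$. Testing (\ref{dual}) with multiples of $Y=\nabla c$ gives, for large $L$ and the viscous operator,
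\[
\cE(f)\ge\cE_L(f)\ge C^{-1}\frac{|\nabla c|^{4}}{|\nabla\nabla c|^{2}}\ge C_\chi^{-1}\lambda^{d} .
\]
In Kawasaki's equation the same rate is of order $\tau\lambda^{d-2}$.

The difference is especially clear when $\theta$ is constant. For a finitely supported field $c$, the supremum in (\ref{dual}) gives $\|\nabla c\|_{-}^{2}=\|c\|^{2}/(1+\zeta)$. On local functions we then have
\[
\cE(\phi)=\frac{\theta^{2}}{1+\zeta}\sum_{x}\|\partial_{x}\phi\|^{2}.
\]
By the core property, the limit is exactly the non-conserved dynamics known as model A \cite{hh}, although mass is conserved at every finite $\eta$ and $L$. In this case (\ref{P}) makes the decay in (\ref{relax}) exponential, so the error in (\ref{main}) is a power of $\epsilon$ uniformly in time.

The restriction to $d\ge3$ reflects the Stokes paradox. For $d\le2$ there are finitely supported functions $\chi$, equal to one near the origin, with $|\nabla\chi|$ arbitrarily small. For $\theta=m$, test (\ref{dual}) with multiples of $(\rho_{-\hat\imath}-\rho_{\hat\imath})\chi$ on the faces normal to a lattice direction $\hat\imath$. This shows that the initial decay rate $\cE_{L}(\rho_{0})$ of a single cell diverges with $L$.

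\section{Conclusions}

We have shown that the momentum can be eliminated from the cell form of fluctuating nonlinear hydrodynamics, although the longest momentum relaxation time diverges with the size of the system. For local perturbations of equilibrium, the phase space distribution approaches a local Maxwellian times a solution of the slow equation. The error is a power of $1/\min(\eta,L)$ on any fixed interval of the slow time, and it tends to zero uniformly over all times.

The mobility of the slow equation is built from the inverse of the dissipation operator. For friction against a background it is local, and we recover the equation of \cite{kawasaki,prr}. For viscosity it is long-ranged, and that equation must be replaced by (\ref{slow}). In both cases the limit is reversible with respect to the Gibbs state and retains the thermal noise responsible for activated processes.

The proof assumes a fixed cell size, densities confined to a bounded interval, and the static mixing condition (\ref{P}). The constants may be large when the free energy barriers are high, and we have not determined the optimal exponent $\alpha$. Whether the result extends to coexisting phases, where (\ref{P}) fails, remains open.

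\end{document}
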